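# A short proof of the $L^p$ boundedness of maximal averages over surfaces in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statement of results

Consider a smooth surface $Q\subset\mathbb R^3$ with surface measure $d\sigma$, a point $q_0\in Q$, and a smooth cutoff $\phi$ supported close to $q_0$. The associated maximal operator acts on Schwartz functions by
$$MF(X)=\sup_{t>0}\Big|\int_Q F(X-tq)\,\phi(q)\,d\sigma(q)\Big|. \tag{1.1}$$
We study its $L^p$ boundedness for $p>2$. Rotations do not affect this question, so we may take $Q$ near $q_0$ to consist of the points $q_0+(x,y,f(x,y))$, where $f$ and $\nabla f$ vanish at the origin. We write $D=f_{xx}f_{yy}-f_{xy}^2$.

The subject began with the theorems of Stein [St] on spheres and Bourgain [B] on circles. Sogge and Stein [SoSt] obtained boundedness for some finite $p$ when the Gaussian curvature vanishes to finite order. Sogge [So] obtained all $p>2$ when some principal curvature is nonzero. For general surfaces the relevant quantity is the following.

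**Definition 1.1.** The *height* $h=h(q_0)$ is given by
$$1/h=\sup\{\epsilon:\ |f|^{-\epsilon}\text{ is integrable on some neighborhood of the origin}\}.$$

Ikromov, Kempe and Müller [IkKeMu] proved boundedness for $p>\max(2,h)$ when the tangent plane at $q_0$ misses the origin. It is noted in [BuLMW] that their upper bounds do not need this transversality. Their proof uses adapted coordinates, local smoothing, and estimates for degenerate oscillatory integrals in two variables.

Greenblatt [G1, Theorem 1.1] obtained the same range without transversality, using Newton polygons and damped oscillatory integrals. His theorem excludes two situations: a) $D$ vanishes to infinite order at the origin; b) the derivative of a certain edge polynomial of $f$, in adapted coordinates, has a zero of high order. In [G2] he removed b) by two successive resolutions of singularities, with a full proof for analytic surfaces and a sketch for smooth ones.

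We give a short proof of the theorem of [G1] for smooth surfaces, in which exception b) does not arise.

**Theorem 1.1.** *Suppose $D$ does not vanish to infinite order at the origin. Then $q_0$ has a neighborhood such that, for $\phi$ supported in it, $M$ is bounded on $L^p(\mathbb R^3)$ for every $p>\max(2,h)$.*

Beyond textbook real and Fourier analysis, the proof needs only the factorization of one formal power series into Puiseux roots. It uses no Newton polygons, adapted coordinates, damping factors or local smoothing. The only oscillatory integrals estimated pointwise have nonstationary or quantitatively nondegenerate phase.

**Strategy of the proof.**

The hypothesis implies that $f$ has a zero of some finite order $m\ge2$ at the origin. After a rotation about the vertical axis,
$$\partial_x^mf(0,0)\ne0,\qquad \partial_y^mf(0,0)\ne0. \tag{1.2}$$
Since $|f|\le C|(x,y)|^m$, we have $h\ge m/2$. Lemma 2.1 below, applied in $y$, gives $h\le m$.

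For a small $\kappa\in(0,1]$, the phases that matter are
$$\Phi(x,y)=f(x,y)+ax+by,\qquad |a|,|b|\le\kappa .$$

**Definition 1.2.** For a Borel set $E$ near the origin of $\mathbb R^2$, let $K(E)$ be the least constant such that
$$|\{(x,y)\in E:\Phi(x,y)\in S\}|\le K(E)\,|S|^{1/2}$$
for all these phases and all Borel sets $S\subset\mathbb R$.

An $L^2$ bound for a maximal operator requires Fourier decay only in the mean along rays, and $K(E)$ controls that mean. Consequently the part of $M$ coming from $E$ and from frequencies of size $\lambda$ has $L^p$ norm at most $C_\epsilon\lambda^\epsilon K(E)^{2/p}|E|^{1-2/p}$, however irregular $E$ is. The main step is therefore a statement about measures of sets.

**Theorem 1.2.** *Suppose $f$ has a zero of order $m\geq 2$ at the origin and (1.2) holds. There are $\kappa>0$ and countably many Borel sets $E_n$, covering a neighborhood of the origin up to a null set, such that*
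$$\sum_n|E_n|^\theta<\infty\quad\text{for all }\theta>0, \tag{1.3}$$
$$\sup_n K(E_n)^2|E_n|^{p-2}<\infty\quad\text{for all }p>\max(2,h). \tag{1.4}$$

Section 2 constructs the sets and Section 3 proves Theorem 1.2. Section 4 deduces Theorem 1.1, using the hypothesis on $D$ only to turn $\lambda^\epsilon$ into a negative power of $\lambda$.

Several ingredients come from earlier work.

- Dyadic decomposition around the real parts of Puiseux roots is due to Phong and Stein [PSt], and to Rychkov [R] for smooth functions.
- The closest predecessor is [G2]. It also resolves the zeros of $f_{yy}$, and it uses a geometric mean resembling the one in Lemma 3.3.
- Lemma 4.1 is the usual Sobolev argument with the average in $t$ retained; compare [SoSt] and [IoSa].
- Splitting by the size of $D$ goes back to [SoSt], and Lemma 4.3 is a smooth version of the estimate for the term $I_3$ in [G1].

The simplification comes from working with $K(E)$ and from the slicing argument in Lemma 3.2.

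Constants implicit in $\lesssim$ and $\sim$ may depend on $f,q_0,\phi$ and on fixed exponents such as $p$ and $\epsilon$. They never depend on $a,b,S,\lambda$ or on the piece of a decomposition.

## 2. Lemmas in one variable; subdivision into strips and horns

The first lemma is the classical sublevel set estimate, with an arbitrary set in place of an interval.

**Lemma 2.1.** *Let $k\ge1$, and let $g$ be smooth and real with $|g^{(k)}|\ge\delta>0$ on an interval. Then $|g^{-1}(S)|\le C_k(|S|/\delta)^{1/k}$ for every Borel set $S$.*

**Proof.** For $k=1$, change variables. Let $k>1$ and $s>0$. By induction, $|\{|g'|\le s\}|\le C(s/\delta)^{1/(k-1)}$. By Rolle's theorem $g$ has at most $k$ intervals of monotonicity, so $|\{|g'|>s,\ g\in S\}|\le k|S|/s$. Add the two bounds and optimize in $s$. ∎

Call $g(x)$, defined for small $x>0$, a *Puiseux function* if $g(x)=x^{-N}G(x^{1/n})$ for integers $N\geq 0$, $n\ge1$ and a function $G$ smooth near $0$.

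If $G$ has zero Taylor series, we call $g$ *flat* and give it order $\infty$. We use the convention $\rho^\infty=0$ for $0<\rho<1$.

Otherwise $g=x^\gamma G_1(x^{1/n})$ with $G_1$ smooth and $G_1(0)\ne0$, and we call $\gamma$ the *order* of $g$. For small $x$ we then have $|g|\sim x^\gamma$. Also $|g'|\sim x^{\gamma-1}$ if $\gamma\ne0$, and $|g''|\sim x^{\gamma-2}$ if $\gamma\ne0,1$.

Sums, products and derivatives of Puiseux functions are Puiseux functions. So are quotients whose denominator is not flat.

**Lemma 2.2.** *Suppose $m\ge3$. There are complex Puiseux functions $z_1,\dots,z_{m-2}$ of order at least $1$, and a smooth $U$ with $U(0,0)\ne0$, such that near the origin, for $x>0$,*
$$f_{yy}(x,y)=U(x,y)\prod_{i=1}^{m-2}(y-z_i(x))+\mathcal E(x,y), \tag{2.1}$$
*where $\mathcal E=O((x+|y|)^N)$ for every $N$.*

**Proof.** By (1.2) and the formal Weierstrass preparation theorem, the Taylor series of $f_{yy}$ is a unit times a monic polynomial in $y$ of degree $m-2$, whose other coefficients vanish at $x=0$. By Puiseux's theorem [W, Ch. IV], such a polynomial splits into linear factors with roots in $x^{1/n}\mathbb C[[x^{1/n}]]$ for some $n$.

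No root has order less than $1$. Indeed, every monomial of $f_{yy}$ has degree at least $m-2$, so on substituting such a root the monomial $y^{m-2}$ would have strictly lower order than all the others.

By Borel's lemma, every formal power series is the Taylor series of a smooth function. Choose $U$ and the $z_i$ in this way. Then $\mathcal E(s^n,y)$ is smooth in $(s,y)$ with zero Taylor series. ∎

**Definition of the strips and horns.**

If $m=2$, then $|\Phi_{yy}|\gtrsim1$ on a small square. By Lemma 2.1 this single set proves Theorem 1.2. So until the end of Section 3 we assume $m\ge3$. By reflecting and interchanging the variables, it suffices to cover the sector $|y|\le x$ near the origin.

Let $\rho$ run through all sufficiently small powers of $2$, the threshold depending only on $f$. Put $J=[\rho,2\rho]$ and $r_i=\operatorname{Re}z_i$. Fix $C_0\ge2$ such that $|y-r_i(x)|\le C_0\rho/2$ whenever $x\in J$ and $|y|\le x$.

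We first choose a width above which flat terms are negligible. Consider $\mathcal E$, together with those of the finitely many functions
$$z_i-r_j,\qquad f(x,r_j(x)),\qquad f_y(x,r_j(x))$$
that are flat. Define $w=w(\rho)>0$ by letting $w^m$ be $e^{-1/\rho}$ plus the supremum of their absolute values over $x\in J$, $|y|\le2C_0\rho$. Then
$$w(\rho)=O(\rho^N)\quad\text{for every }N. \tag{2.2}$$

Let $r$ be one of the $r_j$. Its *horn* is
$$H=\{(x,y):x\in J,\ |y-r(x)|\le w\}.$$
Its *strips*, one for each $\ell\in\{2w,4w,8w,\dots\}$ with $\ell\le C_0\rho$, are
$$E=\{(x,y):x\in J,\ \ \ell/2<|y-r(x)|\le\ell,\ \ |y-r(x)|=\min_i|y-r_i(x)|\}.$$
As $r$ and $\rho$ vary, these sets cover the sector near the origin, apart from its vertex. Each $\rho$ gives finitely many strips. Each vertical section of a strip consists of at most two intervals.

For the chosen $r$, set
$$A(x)=f(x,r(x)),\qquad B(x)=f_y(x,r(x)).$$
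Let $\alpha,\beta,\gamma_i$ be the orders of $A$, $B$ and $z_i-r$. Since $r=O(x)$, we have $\alpha\ge m$ and $\beta\ge m-1$. For $\ell>0$ define
$$\mu(\ell)=\ell^2\prod_{i=1}^{m-2}(\ell+\rho^{\gamma_i}),\qquad T(\ell)=\rho^\alpha+\rho^\beta\ell+\mu(\ell). \tag{2.3}$$

**Lemma 2.3.** *Let $\ell$ be any number in $[w,C_0\rho]$. For $x\in J$ and $|y-r(x)|\le\ell$,*
$$|f_{yy}|\lesssim\mu(\ell)/\ell^2,\qquad |f|\lesssim T(\ell).$$
*On a strip with parameter $\ell$ we also have $|f_{yy}|\gtrsim\mu(\ell)/\ell^2$.*

**Proof.** Each flat term is at most $w^m\le\ell^m\le\mu(\ell)$. Hence $\ell+|z_i-r|\sim\ell+\rho^{\gamma_i}$, and for small $\rho$ the error $\mathcal E$ is negligible compared with $\mu(\ell)/\ell^2$. The upper bound for $f_{yy}$ now follows from (2.1). Taylor's formula in $y$ about $r(x)$ gives the bound for $f$.

On the strip, $|y-z_i|\ge|y-r_i|\ge|y-r|>\ell/2$. The triangle inequality then gives $|z_i-r|\le2|y-z_i|$. Thus $|y-z_i|\gtrsim\ell+\rho^{\gamma_i}$, and (2.1) gives the lower bound. ∎

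**Lemma 2.4.** *There are an integer $k$ with $2\le k\le\max(2,h)$ and a unit vector $v$ such that $(\partial_v^kf)(x,r(x))$ is not flat.*

**Proof.** Suppose not, and let $k_0$ be the integer part of $\max(2,h)$. The operators $\partial_v^k$ span all derivatives of order $k$, so all derivatives of $f$ of orders $2,\dots,k_0$ are flat along the curve $y=r(x)$. Since $r'$ is bounded, integration along the curve shows that $\nabla f$, and then $f$, are flat along it too.

For each $N\geq 1$, Taylor's formula now gives $|f|\le C_Nx^{N(k_0+1)}$ when $|y-r(x)|\le x^N$. Taking $N$ large, we see that $|f|^{-\epsilon}$ is not integrable near the origin for any $\epsilon>1/(k_0+1)$. So $h\ge k_0+1$, a contradiction. ∎

## 3. Measure estimates

We begin with the phase along the central curve,
$$c(x)=\Phi(x,r(x))=A(x)+ax+br(x).$$

**Lemma 3.1.** *If $\kappa$ is small enough and $A$ is not flat, then*
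$$|\{x\in J:c(x)\in S\}|\lesssim\rho\,(|S|/\rho^\alpha)^{1/3}.$$

**Proof.** We have $|A''|\sim\rho^{\alpha-2}$ on $J$, and $c''=A''(1+bR)$, where $R=r''/A''$ is a Puiseux function. We claim that for $0<s<1/2$ the set
$$J_s=\{x\in J:|1+bR(x)|\le s\}$$
is empty or an interval of length $O(s\rho)$.

If $R$ is bounded near $0$, choose $\kappa$ with $\kappa|R|\le1/2$. Then $J_s$ is empty. Otherwise $R$ has negative order, so it is monotone and $|R'|\sim|R|/\rho$ on $J$. On $J_s$ we have $|bR|\ge1/2$, hence $|bR'|\gtrsim1/\rho$. This proves the claim.

The rest of $J$ consists of at most two intervals, on which $|c''|\gtrsim s\rho^{\alpha-2}$. By Lemma 2.1,
$$|\{x\in J:c(x)\in S\}|\lesssim s\rho+\rho\big(|S|/(s\rho^\alpha)\big)^{1/2}.$$
Take $s=(|S|/\rho^\alpha)^{1/3}$. If this is at least $1/2$, the lemma is trivial. ∎

We fix $\kappa$ so that Lemma 3.1 holds for each of the finitely many curves in the four sectors.

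**Bounds for the strips.**

**Lemma 3.2.** *A strip $E$ with parameters $\rho,\ell$ satisfies $K(E)\lesssim\rho\ell\,T(\ell)^{-1/3}\mu(\ell)^{-1/6}$.*

**Proof.** Write $\mu=\mu(\ell)$. Fix $S$ of finite measure, and let $S^*$ be the Hardy–Littlewood maximal function of its indicator. For $x\in J$ put
$$N(x)=|\{y:(x,y)\in E,\ \Phi(x,y)\in S\}|,\qquad \nu(x)=\mu+\ell\,|B(x)+b|.$$

By Lemma 2.3, $\Phi_y=B(x)+b+O(\mu/\ell)$ for $|y-r(x)|\le\ell$. So on the section of $E$ above $x$, the values of $\Phi$ lie in an interval $I_x$ centered at $c(x)$ of length $C\nu(x)$.

If $\nu(x)/\mu$ exceeds a large constant, then $|\Phi_y|\gtrsim\nu(x)/\ell$ on this section. Otherwise $|\Phi_{yy}|\gtrsim\nu(x)/\ell^2$ there. Apply Lemma 2.1 with $k=1$ or $k=2$ respectively. Since $|S\cap I_x|\lesssim\nu(x)$, both cases give
$$N(x)\lesssim\ell\Big(\frac{|S\cap I_x|}{\nu(x)}\Big)^{1/2}\lesssim\ell\,\min\Big(\frac{|S|}{\nu(x)},\ S^*(c(x))\Big)^{1/2}. \tag{3.1}$$
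We integrate in $x$, distinguishing which term of $T(\ell)$ is the largest.

*The largest term is $\mu$.* Since $\nu\ge\mu$, we get $\int_JN\lesssim\rho\ell\,\mu^{-1/2}|S|^{1/2}$.

*The largest term is $\rho^\beta\ell$.* Then $B$ is not flat, so $|B'|\sim\rho^{\beta-1}$ on $J$. Therefore
$$\int_JN\lesssim(\ell|S|)^{1/2}\int_J|B(x)+b|^{-1/2}dx\lesssim\rho\ell\,(\rho^\beta\ell)^{-1/2}|S|^{1/2}.$$
This suffices because $\rho^\beta\ell\ge\mu$.

*The largest term is $\rho^\alpha$.* Then $A$ is not flat. The weak type $(1,1)$ inequality gives $|\{S^*>s\}|\lesssim|S|/s$. Applying Lemma 3.1 to this set, we obtain
$$|\{x\in J:S^*(c(x))>s\}|\lesssim\rho\big(|S|/(s\rho^\alpha)\big)^{1/3}.$$
The minimum in (3.1) is at most $|S|/\mu$. Integrating its distribution function gives
$$\int_JN\lesssim\rho\ell\int_0^{|S|/\mu}s^{-1/2}\Big(\frac{|S|}{s\rho^\alpha}\Big)^{1/3}ds=6\rho\ell\,\rho^{-\alpha/3}\mu^{-1/6}|S|^{1/2}.\qquad ∎$$

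**Lemma 3.3.** *If $p>\max(2,h)$, then $(\rho\ell)^p\lesssim T(\ell)^{2/3}\mu(\ell)^{1/3}$ for all strips.*

**Proof.** The function $|f|^{-1/p}$ is integrable on some neighborhood of the origin. Ignoring finitely many strips, we may assume that $J\times[-2C_0\rho,2C_0\rho]$ lies in it. Integrating $|f|^{-1/p}$ over $\{x\in J,\ |y-r(x)|\le L\}$ and using Lemma 2.3, we get
$$(\rho L)^p\lesssim T(L)\qquad\text{for } w\le L\le C_0\rho. \tag{3.2}$$

Let $L$ be the least number with $L\ge\ell$ and $\rho^\alpha+\rho^\beta L\le\mu(L)$. It exists and is at most $C_0\rho$, because
$$\rho^\alpha+C_0\rho^{\beta+1}\le(1+C_0)\rho^m\le(C_0\rho)^m\le\mu(C_0\rho).$$
If $L=\ell$, then $T(\ell)\sim\mu(\ell)$ and (3.2) is the assertion.

Otherwise $\rho^\alpha+\rho^\beta L=\mu(L)=T(L)/2$. With $s=\ell/L<1$, formula (2.3) gives
$$T(\ell)\ge s\,T(L)/2,\qquad \mu(\ell)\ge s^m\,T(L)/2.$$
Since $h\geq m/2$, we have $\frac{m+2}3=\frac23\cdot\frac m2+\frac13\cdot2<p$. Hence
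$$T(\ell)^{2/3}\mu(\ell)^{1/3}\gtrsim s^{(m+2)/3}\,T(L)\gtrsim s^p(\rho L)^p=(\rho\ell)^p.\qquad ∎$$

A strip has $|E|\le\rho\ell$, so Lemmas 3.2 and 3.3 give $K(E)^2|E|^{p-2}\lesssim1$. Also $\sum(\rho\ell)^\theta\lesssim\sum_\rho\rho^{2\theta}<\infty$. Thus the strips satisfy (1.3) and (1.4).

**Bounds for the horns.**

Here we may lose any fixed power of $\rho$, because $|H|\le w$ and (2.2) holds. Take $k$ and $v$ from Lemma 2.4, and let $d<\infty$ be the order of $(\partial_v^kf)(x,r(x))$.

In a grid of side $\rho^{d+1}$, the horn $H$ meets $O(\rho^{-2d})$ squares. Their points lie within $O(\rho^{d+1})$ of the arc $\{(x,r(x)):x\in J\}$. So for small $\rho$ we have $|\partial_v^kf|\gtrsim\rho^d$ on these squares. We apply Lemma 2.1 on their chords parallel to $v$, noting that $\partial_v^2\Phi=\partial_v^2f$. Below, $C$ depends only on $f$.

If $k=2$, this gives $K(H)\lesssim\rho^{-C}$. By (2.2), these horns satisfy (1.3) and (1.4).

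If $k>2$, divide $H$ into the sets $H_s=H\cap\{s<|\partial_v^2f|\le2s\}$, where $s\lesssim1$ is a power of $2$. Lemma 2.1 applied to $\partial_v^2f$ shows that they cover $H$ up to a null set, and that
$$|H_s|^{k-2}\lesssim\rho^{-C}s.$$
By Rolle's theorem, $\{|\partial_v^2f|>s\}$ meets each chord in a bounded number of intervals. Lemma 2.1 applied to $\Phi$ on those intervals gives
$$K(H_s)^2\lesssim\rho^{-C}s^{-1}.$$
For $p>\max(2,h)\ge k$, it follows that
$$K(H_s)^2|H_s|^{p-2}\lesssim\rho^{-2C}w^{p-k}\lesssim1,\qquad |H_s|^{k-1}\lesssim\rho^{-C}s\,w\lesssim\rho s.$$
The first bound is (1.4), and the second implies (1.3). This completes the proof of Theorem 1.2. ∎

## 4. $L^2$ and $L^\infty$ estimates

Choose a square $V$ centered at the origin, small enough for the following to hold. It is covered up to a null set by the $E_n$, we have $|\nabla f|\le\kappa/4$ on $V$, and for some $\delta>0$,
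$$|\{(x,y)\in V:|D|\le s\}|\lesssim s^\delta\qquad(s>0). \tag{4.1}$$
Estimate (4.1) is trivial if $D(0,0)\ne0$. Otherwise it follows from Lemma 2.1, since in some direction a derivative of $D$ of some order is nonzero at the origin.

The square $V$ does not depend on $p$. Properties (1.3) and (1.4) pass to subsets, so we may take the $E_n$ disjoint and contained in $V$. We absorb the surface element into $\phi$ and assume $\phi\in C_c^\infty(V)$.

For bounded measurable $g$ on $V$, let $\sigma_g$ be the image of $g\,dx\,dy$ under $(x,y)\mapsto q_0+(x,y,f(x,y))$. Put
$$I_g(t)=\int e^{-it\Phi}g\,dx\,dy .$$
Let $\chi:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $\lambda=1,2,4,\dots$ define
$$\psi_\lambda(\xi)=\Big(\chi\big(\tfrac{\xi_3}{2\lambda}\big)-\chi\big(\tfrac{\xi_3}\lambda\big)\Big)\chi\big(\tfrac{\xi_1}{\kappa\xi_3}\big)\chi\big(\tfrac{\xi_2}{\kappa\xi_3}\big),\qquad M_\lambda^gF=\sup_{t>0}\Big|\big((\psi_\lambda\hat\sigma_g)(t\,\cdot)\,\hat F\big)^\vee\Big| .$$

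For large $\xi$ in the support of $1-\sum_\lambda\psi_\lambda$ we have $|(\xi_1,\xi_2)|\ge\kappa|\xi_3|/2$. The phase of $\hat\sigma_\phi(\xi)$ then has gradient $\gtrsim|\xi|$ on $V$. Integration by parts shows that $(1-\sum_\lambda\psi_\lambda)\hat\sigma_\phi$ is a Schwartz function, so its maximal operator is dominated by that of Hardy and Littlewood. Writing $\|\cdot\|_p$ also for operator norms on $L^p$, it remains to prove
$$\sum_\lambda\|M_\lambda^\phi\|_p<\infty\qquad\text{for }\max(2,h)<p<\infty. \tag{4.2}$$

**Lemma 4.1.** *We have $\|M_\lambda^g\|_\infty\lesssim\int|g|$ and*
$$\|M_\lambda^g\|_2^2\lesssim\sup_{|a|,|b|\le\kappa}\int_{\lambda/2\le|t|\le2\lambda}\big(|I_g(t)|^2+|I_{\Phi g}(t)|^2\big)\,dt .$$

**Proof.** The first bound holds because the $L^1$ norm of $\psi_\lambda^\vee$ is independent of $\lambda$.

For the second, let $\mathfrak m=\psi_\lambda\hat\sigma_g$ and $u(t,\cdot)=(\mathfrak m(t\,\cdot)\hat F)^\vee$. Since $u\to0$ as $t\to\infty$,
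$$\sup_t|u|^2\le2\int_0^\infty|u|\,|\partial_tu|\,dt\le\int_0^\infty\big(\lambda|u|^2+\lambda^{-1}|t\partial_tu|^2\big)\frac{dt}t .$$
By Plancherel's theorem,
$$\|M_\lambda^g\|_2^2\le\sup_\xi\int_0^\infty\big(\lambda|\mathfrak m(t\xi)|^2+\lambda^{-1}|t\partial_t[\mathfrak m(t\xi)]|^2\big)\frac{dt}t .$$
The integral is unchanged when $\xi$ is dilated, so we need only consider $\xi=\pm(a,b,1)$ with $|a|,|b|\le\kappa$. Then
$$\mathfrak m(t\xi)=\psi_\lambda(t\xi)\,e^{-it\xi\cdot q_0}\,I_g(\pm t),$$
which vanishes unless $\lambda/2\le t\le2\lambda$. Since $I_g'=-iI_{\Phi g}$, this function and its $t$-derivative are $O(|I_g(\pm t)|+|I_{\Phi g}(\pm t)|)$. ∎

**Lemma 4.2.** *If $E\subset V$ and $|g|\lesssim\mathbf 1_E$, then for $2<p<\infty$ and $\epsilon>0$,*
$$\|M_\lambda^g\|_p^p\lesssim\lambda^\epsilon K(E)^2|E|^{p-2}.$$

**Proof.** We may assume $K(E)<\infty$. The image of $g\,dx\,dy$ under $\Phi$ then has a density $G$, supported in a fixed interval, and $\int_S|G|\lesssim K(E)|S|^{1/2}$ for all $S$. Taking $S=\{|G|>s\}$ gives $|S|\lesssim K(E)^2/s^2$. Hence $\|G\|_{\tau}\lesssim K(E)$ for each $\tau\in(1,2)$.

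Since $I_g=\hat G$, the Hölder and Hausdorff–Young inequalities give, for $\tau$ close to $2$,
$$\int_{|t|\le2\lambda}|I_g|^2\,dt\lesssim\lambda^{1-2/\tau'}\|\hat G\|_{\tau'}^2\lesssim\lambda^\epsilon K(E)^2 .$$
The same holds with $\Phi g$ in place of $g$. Lemma 4.1 now yields $\|M_\lambda^g\|_2^2\lesssim\lambda^\epsilon K(E)^2$ and $\|M_\lambda^g\|_\infty\lesssim|E|$. Apply the Marcinkiewicz interpolation theorem. ∎

Next let $\eta=1/48$, and write $\phi=\phi_1+\phi_2$ with $\phi_1=\phi\,\chi(\lambda^\eta D)$.

**Lemma 4.3.** $\|M_\lambda^{\phi_2}\|_2\lesssim\lambda^{-1/12}$.

**Proof.** By Lemma 4.1 it suffices to show that $|I_g(t)|\lesssim\lambda^{-7/12}$ when $|t|\sim\lambda$ and $g$ is $\phi_2$ or $\Phi\phi_2$. Let $\omega=\chi(\lambda^{1/3}|\nabla\Phi|)$.

On the support of $(1-\omega)g$ we have $|\nabla\Phi|\ge\lambda^{-1/3}/2$. There, derivatives of order $j$ of $(1-\omega)g$ are $O(\lambda^{j/3})$, and those of $\nabla\Phi/|\nabla\Phi|^2$ are $O(\lambda^{(j+1)/3})$. Each integration by parts along this vector field therefore gains $\lambda^{-1/3}$. Two of them give $|I_{(1-\omega)g}(t)|\lesssim\lambda^{-2/3}$.

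For $\omega g$ we bound the area of the support. Cover $V$ by $O(\lambda^{2\eta})$ squares of side $c_1\lambda^{-\eta}$. At a point of $\operatorname{supp}g$ we have $|D|\ge\lambda^{-\eta}/2$, so the inverse of the Hessian matrix there has norm $O(\lambda^\eta)$. On a square containing that point, the Hessian varies by $O(c_1\lambda^{-\eta})$. If $c_1$ is small enough, any two points $P,P'$ of the square therefore satisfy
$$|\nabla\Phi(P)-\nabla\Phi(P')|\gtrsim\lambda^{-\eta}|P-P'| .$$
So the part of $\operatorname{supp}\omega$ in this square has diameter $O(\lambda^{\eta-1/3})$. Summing over the squares gives $|I_{\omega g}(t)|\lesssim\lambda^{4\eta-2/3}=\lambda^{-7/12}$. ∎

**The proof of Theorem 1.1.**

Fix a finite $p>\max(2,h)$. Interpolating Lemma 4.3 with the $L^\infty$ bound of Lemma 4.1 gives
$$\|M_\lambda^{\phi_2}\|_p\lesssim\lambda^{-1/(6p)}. \tag{4.3}$$

The function $\phi_1$ is supported in $Z=V\cap\{|D|\le\lambda^{-\eta}\}$, and $|Z|\lesssim\lambda^{-\eta\delta}$ by (4.1). Choose $\theta>0$ so that $p_1=p-2\theta>\max(2,h)$. Apply Lemma 4.2 to $g_n=\phi_1\mathbf 1_{E_n}$ and the set $E_n\cap Z$, and then use (1.4) at the exponent $p_1$:
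$$\|M_\lambda^{g_n}\|_p^p\lesssim\lambda^\epsilon K(E_n)^2|E_n|^{p_1-2}\,|E_n|^\theta|Z|^\theta\lesssim\lambda^{\epsilon-\eta\delta\theta}|E_n|^\theta .$$
Take $\epsilon=\eta\delta\theta/2$. By subadditivity and (1.3),
$$\|M_\lambda^{\phi_1}\|_p\lesssim\lambda^{-\epsilon/p}\sum_n|E_n|^{\theta/p}\lesssim\lambda^{-\epsilon/p}. \tag{4.4}$$
Summing (4.3) and (4.4) over dyadic $\lambda$ proves (4.2), and with it Theorem 1.1. ∎

**Remark.** For every $f$ of finite order, with no assumption on $D$, Theorem 1.2 and Lemma 4.2 give $\|M_\lambda^\phi\|_p\lesssim\lambda^\epsilon$ for all $p>\max(2,h)$ and $\epsilon>0$. By interpolation, a negative power of $\lambda$ at one large exponent could therefore replace the hypothesis on $D$. Oh [O, Theorem 1.3] proves local smoothing estimates of this strength by decoupling, and interpolates them with a borderline estimate in a similar way. We have not used his result.

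## 5. References

[B] J. Bourgain, *Averages in the plane over convex curves and maximal operators*, J. Anal. Math. **47** (1986), 69–85.

[BuLMW] S. Buschenhenke, W. Li, D. Müller, H. Wang, *$L^p$-estimates for maximal averages along mixed homogeneous hypersurfaces in $\mathbb R^3$*, arXiv:2608.22012.

[G1] M. Greenblatt, *$L^p$ boundedness of maximal averages over hypersurfaces in $\mathbb R^3$*, Trans. Amer. Math. Soc. **365** (2013), 1875–1900; arXiv:1008.3931.

[G2] M. Greenblatt, *Smooth and singular maximal averages over 2D hypersurfaces and associated Radon transforms*, arXiv:1703.00637.

[IkKeMu] I. Ikromov, M. Kempe, D. Müller, *Estimates for maximal functions associated with hypersurfaces in $\mathbb R^3$ and related problems of harmonic analysis*, Acta Math. **204** (2010), 151–271.

[IoSa] A. Iosevich, E. Sawyer, *Maximal averages over surfaces*, Adv. Math. **132** (1997), 46–119.

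[O] S. Oh, *Maximal estimates for averages over degenerate hypersurfaces*, arXiv:2501.00858.

[PSt] D. H. Phong, E. M. Stein, *The Newton polyhedron and oscillatory integral operators*, Acta Math. **179** (1997), 105–152.

[R] V. Rychkov, *Sharp $L^2$ bounds for oscillatory integral operators with $C^\infty$ phases*, Math. Z. **236** (2001), 461–489.

[So] C. Sogge, *Maximal operators associated to hypersurfaces with one nonvanishing principal curvature*, in *Fourier analysis and partial differential equations*, CRC, Boca Raton, 1995, 317–323.

[SoSt] C. Sogge, E. M. Stein, *Averages of functions over hypersurfaces in $\mathbb R^n$*, Invent. Math. **82** (1985), 543–556.

[St] E. M. Stein, *Maximal functions. I. Spherical means*, Proc. Nat. Acad. Sci. U.S.A. **73** (1976), 2174–2175.

[W] R. J. Walker, *Algebraic curves*, Princeton University Press, 1950.
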